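\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\renewcommand{\theproposition}{\Roman{proposition}}
\newcommand{\Q}{\mathcal{Q}_N}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}

\title{\bf On the growth of classicality with the symmetry of quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classicality indicator $\Q[H]$ is the probability that a Hilbert--Schmidt
random $N$-level state with isotropy group $H$ has a non-negative Wigner
function. Khvedelidze and Torosyan computed it for $N\le4$ and conjectured that it
increases with $H$. We estimate the ratio $\Q[H]/\Q[T]$, where $T$ is the maximal
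torus, from both sides for every dimension, every stratum and every
Stratonovich--Weyl kernel $\Delta$. For large $N$ and all kernels, the principal
stratum turns out to be the least classical one, and the conjectured order holds
between strata of large and sufficiently different codimensions. In bounded
codimension the ratio is comparable to a product of traces $\tr|\Delta|^{k^2-1}$,
one for each multiplicity $k\ge2$, and the order is governed by the single number
$\tr|\Delta|^{15}/(\tr|\Delta|^3)^2$.
\end{abstract}

\tableofcontents

\section{Introduction}

A good way to decide whether two quantities grow together is to find how much one
of them gains at each step of the other. In this note we do so for the symmetry
and the classicality of quantum states. The answer, in short, is:

\medskip
\centerline{\textit{Every degenerate level multiplies classicality by a moment of
the Wigner kernel.}}
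\medskip

\noindent To make this precise we need two notions.
\begin{itemize}
\item \textbf{Strata.} The states of an $N$-level system with isotropy group
conjugate to $H\subseteq SU(N)$ form a stratum. It is specified by the
multiplicities $k_1\ge\dots\ge k_\ell\ge2$ of the degenerate eigenvalues. We put
\[
q_i=k_i^2-1,\qquad q=q_1+\dots+q_\ell,\qquad J_i=k_1+\dots+k_i .
\]
The number $q$ is the codimension of the stratum. The relation $H<H'$ means that the
multiplicities of $H'$ arise by merging levels of $H$. The principal stratum has
$H=T$ and $\ell=0$.

\item \textbf{Indicators.} A Stratonovich--Weyl (SW) kernel is a Hermitian matrix
$\Delta$ with $\tr\Delta=1$ and $\tr\Delta^2=N$. A state $\varrho$ is classical if
its Wigner function $\tr(\varrho\,U\Delta U^\dagger)$ is non-negative for all
unitary $U$. The indicator $\Q[H]$ is the Hilbert--Schmidt probability of the
classical states in the stratum, and $\Q[SU(N)]=1$.
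\end{itemize}

The global indicator $\Q[T]$ was introduced in \cite{AKT}, and the strata of a
qutrit were compared in \cite{KT22}. Khvedelidze and Torosyan \cite{KT} expressed
the indicators through sums of permanents, evaluated them for $N\le4$, and
formulated the \emph{hierarchy conjecture}: $H<H'$ implies $\Q[H]<\Q[H']$. Related
work treats the positivity polytope for spins \cite{DDMM}, the large-$N$ limit of a
different non-classicality measure \cite{AKR}, the volume of the whole state space
\cite{ZS}, and the volume of real symmetric matrices with a repeated eigenvalue
\cite{BKL}. We know of no published comparison of the strata for general $N$ and
$\Delta$.

\paragraph{The main estimate}
Let $\alpha(j)$ be the mean of the $j$ largest singular values of $\Delta$, and set
\begin{equation}\label{eq:Lambda}
\Lambda_i=J_i^{\,q_i-1}\sum_{j=1}^N\alpha\bigl(\max\{j,J_i\}\bigr)^{q_i}.
\end{equation}
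Throughout, $N\ge3$. The letters $c,C$ denote positive absolute constants, which may
change from line to line and depend on none of $N$, $H$, $\Delta$.

\begin{theorem}
For every $N$, every SW kernel and every $H\ne T$,
\begin{equation}\label{eq:main}
\Bigl|\,\log\frac{\Q[H]}{\Q[T]}-\sum_{i=1}^{\ell}\log\Lambda_i\,\Bigr|
\le Cq\,\log\min\{q,\,3\log N\}.
\end{equation}
\end{theorem}

For $H=SU(N)$ one has $\Lambda_1=(\tr|\Delta|)^{N^2-1}$, so the theorem also
estimates the global indicator. The theorem and its proof give three statements
about the hierarchy.

\begin{corollary}[principal stratum]\label{c:principal}
For every $N$, every kernel and every $H\neq T$,
\[
\frac{\Q[H]}{\Q[T]}\ \ge\ \prod_{i=1}^{\ell}c^{\,q_i}N J_i^{\,q_i/2-1}.
\]
In particular this ratio is at least $(cN)^\ell$. Hence there is an absolute $N_0$
such that $\Q[T]<\Q[H]$ for all $N\ge N_0$, all kernels and all $H\ne T$.
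\end{corollary}

\begin{corollary}[bounded codimension]\label{c:shallow}
For every $q_0$ there is $A=A(q_0)$ such that, for all $N$, all kernels and all
strata with $q\le q_0$,
\begin{equation}\label{eq:schatten}
A^{-1}\prod_{i=1}^{\ell}\tr|\Delta|^{k_i^2-1}\le\frac{\Q[H]}{\Q[T]}
\le A\prod_{i=1}^{\ell}\tr|\Delta|^{k_i^2-1}.
\end{equation}
Put $R=\tr|\Delta|^{15}/(\tr|\Delta|^3)^2$. If $R\ge A$, the hierarchy holds among
all strata of codimension at most $q_0$. If $R\le c$ and $N\ge4$, it fails when two
double levels are merged and all other levels are simple.
\end{corollary}

\begin{corollary}[large codimension]\label{c:deep}
Let $H<H'$ have codimensions $q,q'$ with
\[
q'\ge N,\qquad q'-q\ge C\,\frac{\log\log N}{\log N}\,q'.
\]
Then $\Q[H]<\Q[H']$ for every kernel.
\end{corollary}

Section 2 expresses the volumes of all strata through the mean level spacings on
the principal stratum. Section 3 estimates these spacings, and Section 4 sums over
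the positions of the degenerate levels.

\section{Symmetry and volumes}

\paragraph{States and classical states}
Write the eigenvalues of $\varrho$ as $r_i=1/N+x_i$, where $x$ lies in the chamber
$x_1\ge\dots\ge x_N$, $\sum x_i=0$. We call $i$ the \emph{rank}. The gaps
$g_m=x_m-x_{m+1}$ are coordinates on the chamber, and $d(m)=\min\{m,N-m\}$ is the
\emph{depth} of the $m$-th gap. Let $\pi_1\ge\dots\ge\pi_N$ be the eigenvalues of
$\Delta$. The vectors
\[
b^0=(1,\dots,1,1-N),\qquad b=(1-N\pi_N,\dots,1-N\pi_1)
\]
are non-increasing and have zero sum. The minimum of the Wigner function is
$\sum r_i\pi_{N+1-i}=(1-(b,x))/N$, see \cite{AKT,KT}. So the states and the
classical states are the sets $\{\phi_0\le1\}$ and $\{\phi\le1\}$, where
\[
\phi_0(x)=(b^0,x)=\sum_m m\,g_m,\qquad \phi(x)=\max\{(b^0,x),(b,x)\}.
\]
The letter $\psi$ stands for either $\phi_0$ or $\phi$.

For a vector $v$, let $\bar v(j)$ be the mean of the $j$ largest numbers $|v_i|$.
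Then $\bar v(j)$ is non-increasing, $j\bar v(j)$ is non-decreasing, and
$\alpha=\bar\pi$. We have
\begin{equation}\label{eq:alpha}
j\alpha(j)\ge\sqrt j,\qquad |\bar b(j)-N\alpha(j)|\le1 .
\end{equation}
Indeed, if $j\alpha(j)<\sqrt j$, the $j$ largest $\pi_i^2$ have sum below $j$ and
the others are below $1$, contrary to $\tr\Delta^2=N$. For a non-increasing
function $f$ we write
\[
[f]_{J,p}=\Bigl(\sum_{j=1}^Nf(\max\{j,J\})^p\Bigr)^{1/p},
\qquad\text{so that}\qquad \Lambda_i=J_i^{q_i-1}[\alpha]_{J_i,q_i}^{q_i}.
\]

\paragraph{Components of a stratum}
A \emph{placement} $\B=(B_1,\dots,B_\ell)$ is a sequence of disjoint intervals of
ranks, called blocks, with $|B_i|=k_i$. A gap is \emph{inner} if both of its ends
lie in one block. On the face of the chamber where the inner gaps vanish, the
Hilbert--Schmidt measure of \cite{KT} is $\prod'_{i<j}(x_i-x_j)^2\,dg$, up to a
factor independent of $\B$. Here the prime omits pairs lying in one block, and $dg$
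refers to the remaining gaps. Put
\[
V_\B(\psi)=\int{\prod_{i<j}}'(x_i-x_j)^2e^{-\psi(x)}\,dg ,
\]
and let $V(\psi)$ be this integral for the principal stratum. By homogeneity,
$V_\B(\psi)$ is $(N^2-1-q)!$ times the measure of $\{\psi\le1\}$ on the face. Every
ordering of the multiplicities comes from the same number of placements. Therefore
\begin{equation}\label{eq:ratio}
\frac{\Q[H]}{\Q[T]}=\frac{\Sigma(\phi)}{\Sigma(\phi_0)},\qquad
\Sigma(\psi)=\sum_\B\frac{V_\B(\psi)}{V(\psi)} .
\end{equation}

\paragraph{Volumes from mean spacings}
Let $\E$ be the expectation for the log-concave probability density
$V(\psi)^{-1}\prod_{i<j}(x_i-x_j)^2e^{-\psi(x)}$ on the chamber. Put $\xi_i=\E x_i$
and $\gamma_m=\E g_m$. To a block $B$ of size $k$ we attach the product
\[
\Pi_B=\prod_{i<j\ \text{in}\ B}(\xi_i-\xi_j)^2\prod_{m\ \text{inner to}\ B}\gamma_m ,
\]
which consists of $k^2-1$ factors of the form $\xi_i-\xi_j$.

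\begin{proposition}\label{p:collapse}
For every placement,
\[
e^{-q}\le\frac{V_\B(\psi)}{V(\psi)}\prod_{i=1}^\ell\Pi_{B_i}\le(2e)^q .
\]
\end{proposition}

The proof adapts to a homogeneous weight the known comparisons between the maximum
of a log-concave density, its entropy \cite{BM} and its value at the barycentre
\cite{Fr}. Log-concavity in the chamber is also used to study gaps in \cite{Jo}.

\begin{proof}
Take as coordinates the vector $s$ of inner gaps and the differences $z$ between the
averages of $x$ over consecutive blocks, where a rank outside the $B_i$ counts as
a block of size one. The Jacobian is $1$. Write the density as $W(s)\Phi(s,z)$,
where $W$ collects the factors $(x_i-x_j)^2$ within blocks and $\Phi=0$ outside the
chamber. The function $\Phi$ is log-concave. By Pr\'ekopa's theorem \cite{Pr}, so is
$h(s)=\int\Phi\,dz$ on $s\ge0$. Moreover $h(0)=V_\B/V$, and $s$ has density $Wh$.

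Increasing one inner gap at fixed $z$ raises the upper part of a block $B$ and
lowers its lower part, keeping the average. Since $b$ and $b^0$ are non-increasing,
$\psi$ does not decrease. By concavity of the logarithm,
$\sum_{i\in B}\log|x_i-x_j|$ does not increase for $j\notin B$, and the gaps
adjacent to $B$ shrink. Thus $h$ is non-increasing in each coordinate.

The measure $W\,ds$ is homogeneous of degree $q$. For $0<t<1$, log-concavity and
Jensen's inequality give
\[
t^{-q}=\int W(s)h(ts)\,ds\ge\E\Bigl(\frac{h(0)}{h(s)}\Bigr)^{1-t}
\ge\exp\Bigl((1-t)\,\E\log\frac{h(0)}{h(s)}\Bigr).
\]
Letting $t\to1$ we get $\E\log h\ge\log h(0)-q$, and hence
$h(\E s)\ge e^{-q}h(0)$. Integrate $Wh$ over the box
$\gamma_m/2\le s_m\le\gamma_m$. By monotonicity,
$1\ge e^{-q}h(0)\,2^{-q}\prod\Pi_{B_i}$, which is the upper bound.

For the lower bound, the relative entropy of $Wh$ with respect to the density
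$\prod\gamma_m^{-1}e^{-s_m/\gamma_m}$ is non-negative. There are at most $q$ inner
gaps, so
\[
-q-\sum_{m\ \text{inner}}\log\gamma_m\le\E\log W+\E\log h\le\log W(\E s)+\log h(0).
\qedhere
\]
\end{proof}

\section{Classicality and level spacings}

Put $e_{ij}=1/(x_i-x_j)$ and $\eta_i=\sum_{j\ne i}e_{ij}$. Let $F$ be a vector field
with zero sum such that $F\prod_{i<j}(x_i-x_j)^2$ is polynomial and vanishes on the
walls of the chamber. Integration by parts gives
\begin{equation}\label{eq:ibp}
\E(\nabla\psi,F)=\E\bigl[\,2(\eta,F)+\operatorname{div}F\,\bigr].
\end{equation}
Almost everywhere $\nabla\psi$ equals $b$ or $b^0$. One choice of $F$ will bound the
spacings from below, and another from above.

\paragraph{Lower bounds for the spacings}

\begin{proposition}\label{p:lowergaps}
\begin{itemize}
\item[(a)] For $\psi=\phi_0$ we have $1/\gamma_m\le4N/d(m)$.
\item[(b)] For $\psi=\phi$ we have $1/\gamma_m\le CN\alpha(d(m))\log N$.
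\item[(c)] For $\psi=\phi$ and $p\ge3$ we have
$\sum_m\gamma_m^{-p}\le(CpN)^p\tr|\Delta|^p$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $i$, and put $S_i=\sum_{j\ne i}e_{ij}^2$ and
$F=\nabla\sum_{j\ne i}\log|x_i-x_j|$. Then $\operatorname{div}F=-2S_i$. We use the
identity $e_{jl}(e_{ij}-e_{il})=e_{ij}e_{il}$, familiar from the sum rules for zeros
of classical polynomials \cite{ABCOP}. It shows that
$2\sum_{j\ne i}e_{ij}\eta_j=\eta_i^2-3S_i$, whence $2(\eta,F)=\eta_i^2+3S_i$. So
\eqref{eq:ibp} becomes
\begin{equation}\label{eq:local}
\E\bigl[\eta_i^2+S_i\bigr]
=\E\sum_{j\ne i}\frac{(\nabla\psi)_i-(\nabla\psi)_j}{x_i-x_j}.
\end{equation}
Let $u_{ij}=\E|e_{ij}|$ and $u_m=u_{m,m+1}$. These numbers are finite, and
$u_m\ge1/\gamma_m$. Take $v=b^0$ if $\psi=\phi_0$, and $v=b+b^0$ if $\psi=\phi$.
From \eqref{eq:local} and the inequality between arithmetic and harmonic means,
\begin{equation}\label{eq:two}
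u_m^2\le\sum_{j\ne i}|v_i-v_j|\,u_{ij}\quad(i=m,\,m+1),\qquad
u_{ij}\le\frac1{|I|^2}\sum_{r\in I}u_r ,
\end{equation}
where $I$ is any non-empty set of gaps between the ranks $i$ and $j$. These
inequalities keep their form when the order of the ranks is reversed.

(a) Let $K=\max_m(N-m)u_m/N$ be attained at $m=N-n$. The $\lceil n/2\rceil$ gaps
$r=m,m+1,\dots$ nearest to the rank $m$ have $N-r\ge n/2$, so $u_{mN}\le4KN/n^2$. Now
$(KN/n)^2=u_m^2\le Nu_{mN}$ gives $K\le4$.

(b) Put $\beta=N\alpha$. By \eqref{eq:alpha}, $\bar v\le4\beta$. Let
$K=\max_m u_m/\beta(d(m))$. By symmetry we may assume that it is attained at some
$m\le N/2$. Among the gaps between the ranks $m$ and $j$, the $\lceil|j-m|/2\rceil$
nearest to $m$ have depth at least $m/2$. Therefore $u_{mj}\le4K\beta(m)/|j-m|$, and
\[
K\beta(m)\le4\sum_{j\ne m}\frac{|v_m|+|v_j|}{|j-m|}.
\]
As $v$ is monotone, $|v_j|\le\bar v(\min\{j,N+1-j\})$. So the indices with
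$\min\{j,N+1-j\}\ge m/2$ contribute at most $C\beta(m)\log N$. There are at most $m$
other indices, all at distance at least $m/2$ from $m$. They contribute at most
$C(|v_m|+\bar v(m))\le C\beta(m)$. Thus $K\le C\log N$.

(c) Extend $u$ and $v$ by zero. Let $\mathsf M$ be the uncentred discrete
Hardy--Littlewood maximal operator, and put
\[
(\mathsf Hv)_m=\sum_{j\ne m}\frac{v_j}{m-j},\qquad
(\mathsf Au)_m=\frac1m\sum_{j\le m}u_j,\qquad
(\mathsf A^*u)_m=\sum_{j\ge m}\frac{u_j}j .
\]
We use the following classical bounds \cite{HLP,BK}. On $\ell^p$ with $p\ge2$, the
norms of $\mathsf M$ and $\mathsf A$ are at most $C$, and that of $\mathsf H$ is at
most $Cp$. On $\ell^p$ with $p\ge1$, the norm of $\mathsf A^*$ is at most $p$.

Let $m\le N/2$. For $j<2m$ we have $u_{mj}\le2(\mathsf Mu)_m/|j-m|$. By monotonicity
of $v$ and symmetry of this range about $m$,
\[
\sum_{j<2m,\ j\ne m}\frac{|v_j-v_m|}{|j-m|}=\sum_{j<2m,\ j\ne m}\frac{v_j}{m-j}
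\le|(\mathsf Hv)_m|+2(\mathsf A^*|v|)_m .
\]
For $j\ge2m$ we have $u_{mj}\le4(\mathsf Au)_j/j$. So, at every $m\le N/2$,
\[
u^2\le2\,\mathsf Mu\cdot\bigl(|\mathsf Hv|+2\mathsf A^*|v|\bigr)
+4|v|\cdot\mathsf A^*\mathsf Au+4\,\mathsf A^*\bigl(|v|\cdot\mathsf Au\bigr).
\]
Take $\ell^{p/2}$ norms, apply H\"older's inequality, and add the mirror estimate
for $m>N/2$. This gives $\|u\|_p^2\le Cp\,\|u\|_p\|v\|_p$. Finally,
$\|v\|_p\le4N\|\pi\|_p$.
\end{proof}

\paragraph{Upper bounds for the spacings}
Take $w=b^0$ if $\psi=\phi_0$, and $w=b$ if $\psi=\phi$. The partial sums
$\sigma_m=w_1+\dots+w_m$ are concave in $m$, vanish at $0$ and $N$, and have maximum
$N\bar w(N)/2$. Hence
\begin{equation}\label{eq:sigma}
\sigma_m\ge\tfrac12\,\bar w(N)\,d(m).
\end{equation}
For $j\ge1$ let $\omega(j)$ be the largest of the numbers
\[
\bar w(N),\qquad \delta_n=\frac{\sigma_n}n-\frac{\sigma_{2n}}{2n},\qquad
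\delta'_n=\frac{\sigma_{N-n}}n-\frac{\sigma_{N-2n}}{2n}\qquad(j\le n\le N/2).
\]
The function $\omega$ is non-increasing and equals $\bar w(N)$ for $j>N/2$. The
\emph{spread} of an interval $[i,j]$ of ranks is $\xi_i-\xi_j$.

\begin{proposition}\label{p:uppergaps}
There is an absolute $N_1$ such that the following holds for $N\ge N_1$.
\begin{itemize}
\item[(a)] $\sum_m d(m)\gamma_m\le4N^2/\bar w(N)$.
\item[(b)] If $k\le t\le N/8$, at least $t$ intervals of $2k$ ranks have spread at
most $Ck/\omega(4t)$.
\item[(c)] $[\bar w]_{J,p}\le C\min\{p,\log N\}\,[\omega]_{32J,p}$ for $p\ge2$ and
$J\le N$.
\end{itemize}
\end{proposition}

\begin{proof}
We first show that for $\psi=\phi$ the event $\Omega=\{(b^0,x)>(b,x)\}$ is
unlikely. By \eqref{eq:alpha} and \eqref{eq:sigma}, $\sigma_m\ge\sqrt N\,d(m)/4$.
So for $N\ge64$ we have $\sigma_m\ge2m$ outside $I=\{m>N-8\sqrt N\}$. As
$(b,x)=\sum\sigma_mg_m$, on $\Omega$ we get $\sum_{m\in I}mg_m\ge\phi/2$.
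Integration by parts in the variables $g_m$ gives
\[
\E\sum_{m\in I}g_m\frac{\partial\phi}{\partial g_m}
=|I|+\E\sum_{m\in I}\ \sum_{i\le m<j}\frac{2g_m}{x_i-x_j}\le|I|+2N|I|\le24N^{3/2},
\]
because at most $N|I|$ pairs $i<j$ occur and each contributes at most $2$. The terms
on the left are non-negative, and equal $mg_m$ on $\Omega$. Since $\Omega$ is a
cone, $\E[\phi\,1_\Omega]=(N^2-1)\mathbb P(\Omega)$. Thus
$\mathbb P(\Omega)\le CN^{-1/2}\le1/8$ for $N\ge N_1$.

Next fix $L\le N$. Let $F_i=x_i-(x_1+\dots+x_L)/L$ for $i\le L$, and $F_i=0$
otherwise. Then $\operatorname{div}F=L-1$. In
$2(\eta,F)=2\sum_{i<j}(F_i-F_j)e_{ij}$, the pairs with $j\le L$ give $L(L-1)$. For
each $j>L$, the sum over $i$ is non-positive by Chebyshev's inequality. So
$\E(\nabla\psi,F)\le L^2$. Both $(b,F)$ and $(b^0,F)$ are non-negative.

Put $Y=(w,F)$. If $\psi=\phi_0$, we have shown that $\E Y\le L^2$. If $\psi=\phi$,
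we have shown that $\E[Y1_{\Omega^c}]\le L^2$. A non-negative variable with a
log-concave density satisfies $\E Y^2\le2(\E Y)^2$ \cite{KPB}, so
$\E[Y1_\Omega]\le\E Y/2$ by the Cauchy--Schwarz inequality. In both cases,
summation by parts yields
\begin{equation}\label{eq:virial}
\E Y=\sum_{m<L}\Bigl(\sigma_m-\frac mL\sigma_L\Bigr)\gamma_m\le2L^2 .
\end{equation}
The mirror inequality, for the last $L$ ranks, is proved in the same way.

(a) Take $L=N$ and use \eqref{eq:sigma}.

(b) For $L=2n$ the bracket in \eqref{eq:virial} is concave in $m$, vanishes at $0$
and $2n$, and equals $n\delta_n$ at $m=n$. It is therefore at least $n\delta_n/2$ for
$n/2\le m\le3n/2$. So some $n$ consecutive gaps have total mean length at most
$16n/\delta_n$, and the same holds with $\delta'_n$. By (a), some
$n=\lfloor N/2\rfloor$ consecutive gaps in $[N/4,3N/4]$ have total mean length at most
$48n/\bar w(N)$. In every case we find $n\ge4t$ consecutive gaps of total mean length
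at most $48n/\omega(4t)$. They contain at least $n/2$ intervals of $2k$ ranks, and
each gap lies in fewer than $2k$ of these. Hence at least $n/4\ge t$ of the intervals
have spread at most $384k/\omega(4t)$.

(c) Let $j\le N/2$. The $j$ largest $|w_i|$ sit at the two ends of $w$, so their sum
is $\sigma_i+\sigma_{N-j+i}$ for some $0\le i\le j$. By concavity this is at most
$2\sigma_j+2\sigma_{N-j}$. Telescoping gives
$\sigma_j/j=\delta_j+\delta_{2j}+\dots+\sigma_n/n$, where $n=2^sj\in(N/2,N]$ and so
$\sigma_n/n\le\bar w(N)$. With the mirror identity we obtain
\[
\bar w(j)\le4\sum_{s\ge0:\ 2^sj\le N}\omega(2^sj).
\]
This also holds for $j>N/2$, where $\bar w(j)\le2\bar w(N)$. Let
$J'=\min\{32J,N\}$. Each of the $2^s$ integers $r\in(2^s(j-1),2^sj]$ satisfies
$\omega(2^s\max\{j,J'\})\le\omega(\max\{r,J'\})$. So Minkowski's inequality gives
\[
[\bar w]_{J,p}\le32\,[\bar w]_{J',p}
\le128\sum_{0\le s\le\log_2N}2^{-s/p}\,[\omega]_{J',p},
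\]
and $[\omega]_{J',p}=[\omega]_{32J,p}$.
\end{proof}

\section{Estimating the indicators}

By Proposition \ref{p:collapse}, $\Sigma(\psi)$ equals
$\sum_\B\prod_i\Pi_{B_i}^{-1}$ up to a factor $C^{\pm q}$. We bound this sum from
both sides. Note that $\sum k_i^2\le\frac43q$.

\paragraph{Summation over placements: the upper bound}

\begin{proposition}\label{p:upper}
Suppose that $1/\gamma_m\le f(d(m))$ for all $m$, where $f(j)$ is non-increasing and
$jf(j)$ is non-decreasing. Then
\[
\Sigma(\psi)\le C^q\prod_{i=1}^\ell k_i^{-q_i}[f]_{J_i,q_i}^{q_i}.
\]
\end{proposition}

\begin{proof}
Let a block $B$ have size $k$, and let $t$ be the largest depth of its inner gaps.
These gaps satisfy $\gamma_m\ge d(m)/(tf(t))$. Any $n$ of them have total depth at
least $\max\{n^2/4,\,n(t-k)\}\ge n^2t/(8k)$. So, within $B$,
\[
\xi_r-\xi_{r+n}\ge\frac{k}{8f(t)}\Bigl(\frac nk\Bigr)^2 .
\]
Each $n$ occurs in at most $3k$ factors of $\Pi_B$, and $k!/k^k\ge e^{-k}$. Hence
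$\Pi_B\ge(ck/f(t))^{k^2-1}$.

Let $t_i$ be the value of $t$ for $B_i$. We claim that, for every placement,
\begin{equation}\label{eq:pack}
\sum_iq_i\log_2^+(J_i/t_i)\le Cq .
\end{equation}
Put $\kappa(j)=k_i$ for $J_{i-1}<j\le J_i$. The blocks with $t_i\le\tau$ are disjoint
and lie near the ends of the spectrum, so their total size is at most $4\tau$. Fix
integers $a,s\ge0$ with $2^a\le J_\ell$, and consider the blocks with
$2^a\le J_i<2^{a+1}$ and $J_i>2^st_i$. Their total size is at most $2^{a+3-s}$, and
each has $k_i\le\kappa(2^a)$. So their $q_i$ sum to at most
$2^{a+3-s}\kappa(2^a)$. Summing over $s$ and $a$ bounds the left side of
\eqref{eq:pack} by
\[
16\sum_a2^a\kappa(2^a)\le32\sum_{j\le J_\ell}\kappa(j)=32\sum_ik_i^2 ,
\]
which proves the claim.

Since $f(t)\le f(\max\{t,J\})\max\{1,J/t\}$, we conclude that
\[
\prod_i\Pi_{B_i}^{-1}\le C^q\prod_ik_i^{-q_i}f(\max\{t_i,J_i\})^{q_i}.
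\]
At most $2k_i$ intervals $B_i$ have a given value of $t_i$. It remains to sum over
the $B_i$ independently.
\end{proof}

\paragraph{Summation over placements: the lower bound}

\begin{proposition}\label{p:lower}
For $N\ge N_1$,
\[
\Sigma(\psi)\ge c^{\,q}\prod_{i=1}^\ell k_i^{-q_i}[\omega]_{32J_i,q_i}^{q_i}.
\]
\end{proposition}

\begin{proof}
Call the $i$-th block \emph{early} if $J_i\le N/64$, and \emph{late} otherwise.

\emph{Targets for the early blocks.} For the early $i=1,2,\dots$ in turn, choose
disjoint intervals $D_i$ of $2k_i$ ranks. The previous choices exclude at most
$4J_{i-1}$ candidates for $D_i$. By Proposition \ref{p:uppergaps}(b), the sum of
$\operatorname{spread}(D_i)^{-q_i}$ over the remaining candidates is at least
\begin{equation}\label{eq:early}
\Bigl(\frac c{k_i}\Bigr)^{q_i}\sum_{4J_i\le t\le N/8}\omega(4t)^{q_i}
\ge\frac1{16}\Bigl(\frac c{k_i}\Bigr)^{q_i}[\omega]_{32J_i,q_i}^{q_i}.
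\end{equation}
For the last step, compare the terms $j\le32J_i$ of the norm with the terms
$4J_i\le t\le8J_i$, and each term $j>32J_i$ with $t=\lfloor j/8\rfloor$.

\emph{From targets to a placement.} Fill the ranks $1,2,\dots$ from the top,
treating the targets in the order of their positions. Insert late blocks and simple
levels until the first free rank is at least $\min D_i$, and then insert $B_i$. The
overshoot is less than $k_i$, because no late block is larger than an early one.
Hence $B_i\subset D_i$. The supply cannot run out before $D_i$ is reached, since all
the sizes add up to $N$ and the remaining targets are longer than the remaining early
blocks. After the last target, insert whatever is left.

The resulting placement has $\Pi_{B_i}\le\operatorname{spread}(D_i)^{q_i}$ for early
$i$. A given placement satisfies $B_i\subset D_i$ for at most $\prod2k_i\le C^q$
systems of targets. If there are no late blocks, \eqref{eq:early} completes the
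proof.

\emph{The late blocks.} Suppose there are $n\ge1$ late blocks. Let $i_0$ be the first
late index and $k^*=k_{i_0}$. Then
\[
k^*N\le64\,k_{i_0}J_{i_0}\le Cq .
\]
For a late block $B$ of size $k$, put $\theta_B=\sum d(m)\gamma_m$, summed over its
inner gaps. If $r\le m<r'$, then $d(m)\ge r(N+1-r')/N$. So for $r<r'$ in $B$,
\[
\xi_r-\xi_{r'}\le\frac{\theta_B}N\cdot\frac Nr\cdot\frac N{N+1-r'} .
\]
Each rank plays the part of $r$, and that of $r'$, in at most $2k^*$ factors of
$\Pi_B$. Since $\prod_{r\le N}N/r\le e^N$, the last two fractions contribute at most
$e^{4k^*N}$ over all late blocks together. Also, by $y\le e^y$,
\[
\Bigl(\frac{\theta_B}N\Bigr)^{k^2-1}\le\Bigl(\frac k{\bar w(N)}\Bigr)^{k^2-1}
\exp\frac{k^*\theta_B\,\bar w(N)}N .
\]
By Proposition \ref{p:uppergaps}(a), these exponentials multiply to at most
$e^{4k^*N}$. Therefore, in every placement,
\[
\prod_{i\ \text{late}}\Pi_{B_i}^{-1}\ge c^{\,q}\prod_{i\ \text{late}}
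\bigl(\bar w(N)/k_i\bigr)^{q_i}.
\]
We may also permute the labels of late blocks of equal size. The distinct orderings
of the late sizes are compositions of an integer not exceeding $N$, so there are at
most $2^N$ of them. Thus each system of targets gives at least
$n!/2^N\ge N^n(2e)^{-N}\ge c^{\,q}N^n$ placements. For late $i$ we have
$[\omega]_{32J_i,q_i}^{q_i}=N\bar w(N)^{q_i}$. Together with \eqref{eq:early}, this
proves the proposition.
\end{proof}

\begin{proof}[Proof of the Theorem]
For $N<N_1$ there are finitely many strata. Since $\phi_0\le\phi\le C\phi_0$, all
$\Q[H]$ and $\Lambda_i$ then lie between positive constants, uniformly in the kernel.
So let $N\ge N_1$.

For $\psi=\phi_0$ we have $\delta'_n=N/(2n)$ and $\bar b^0(N)\ge1$, so
$\omega(j)\ge N/(2j)$ for all $j$. By Proposition \ref{p:lowergaps}(a), Proposition
\ref{p:upper} applies with $f(j)=4N/j$. Together with Proposition \ref{p:lower} this
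gives
\begin{equation}\label{eq:state}
c^{\,q}\le\Sigma(\phi_0)\Big/\prod_ik_i^{-q_i}J_i^{1-q_i}N^{q_i}\le C^q .
\end{equation}
From now on $\psi=\phi$. By \eqref{eq:ratio}, \eqref{eq:state} and Proposition
\ref{p:lower},
\begin{equation}\label{eq:star}
\frac{\Q[H]}{\Q[T]}\ge c^{\,q}\prod_iJ_i^{q_i-1}N^{-q_i}[\omega]_{32J_i,q_i}^{q_i}.
\end{equation}
By \eqref{eq:alpha}, $\bar b\ge N\alpha/2$. So Proposition \ref{p:uppergaps}(c)
bounds the right side below by $(c/\min\{q,\log N\})^q\prod\Lambda_i$. This is the
lower half of \eqref{eq:main}.

Propositions \ref{p:lowergaps}(b) and \ref{p:upper}, with $f=CN\alpha\log N$, give
the upper bound $(C\log N)^q\prod\Lambda_i$ for the ratio. For a second upper bound,
note that $\Pi_{B_i}^{-1}\le\sum\gamma_m^{-q_i}$, summed over the inner gaps of $B_i$.
By Proposition \ref{p:lowergaps}(c),
\[
\Sigma(\phi)\le C^q\prod_ik_i\,(q_iN)^{q_i}\tr|\Delta|^{q_i}.
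\]
Hardy's inequality and $\alpha(j)/J\le\alpha(\max\{j,J\})\le\alpha(j)$ give
\begin{equation}\label{eq:hardy}
J_i^{-1}\tr|\Delta|^{q_i}\le\Lambda_i\le(2J_i)^{q_i}\tr|\Delta|^{q_i}.
\end{equation}
As $k_i\le J_i\le q$, dividing by $\Sigma(\phi_0)$ bounds the ratio by
$(Cq^3)^q\prod\Lambda_i$. The smaller of the two bounds is the upper half of
\eqref{eq:main}.
\end{proof}

\subsection{The principal stratum}

\begin{proof}[Proof of Corollary \ref{c:principal}]
As above, we may assume $N\ge N_1$. Let $a_1\ge\dots\ge a_N$ be the singular values
of $\Delta$. Then
\[
[\alpha]_{J,2}^2\ge\frac1J\Bigl(\sum_{j\le J}a_j\Bigr)^2+\sum_{j>J}a_j^2\ge\frac NJ .
\]
Use H\"older's inequality, and then Proposition \ref{p:uppergaps}(c) with exponent
$2$:
\[
[\omega]_{32J,p}\ge N^{1/p-1/2}[\omega]_{32J,2}\ge cN^{1+1/p}J^{-1/2}.
\]
Substituting this into \eqref{eq:star} proves the first bound. The second follows
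from $J_i\ge k_i$ and $\inf_{k\ge2}c^{\,k^2-1}k^{(k^2-3)/2}>0$.
\end{proof}

\subsection{Strata of bounded codimension}

\begin{proof}[Proof of Corollary \ref{c:shallow}]
Formula \eqref{eq:schatten} follows from \eqref{eq:main} and \eqref{eq:hardy}. Put
$t_p=\tr|\Delta|^p$, $\tau(1)=1$, and $\tau(k)=t_{k^2-1}$ for $k\ge2$. Merging levels
of multiplicities $k$ and $k'$ multiplies the product in \eqref{eq:schatten} by
\[
\mu(k,k')=\frac{\tau(k+k')}{\tau(k)\tau(k')} .
\]
Since $\mu(2,2)=R$, the last assertion follows from \eqref{eq:schatten} with
$q_0=15$.

The function $\log t_p$ is convex. It is non-decreasing for $p\ge2$, because $t_2=N$.
Hence $\tau(k+1)/\tau(k)$ is non-decreasing for $k\ge2$. It follows that
$\mu(k,k')\ge R$ and $\mu(k,1)\ge t_8/t_3$ for $k,k'\ge2$. As $t_p^{1/p}$ is
non-increasing and $t_3\ge1$, we have
\[
t_8/t_3\ge t_{15}^{8/15}/t_3\ge R^{8/15},\qquad \mu(1,1)=t_3\ge R^{1/3}.
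\]
So if $R\ge1$, every merger multiplies the product by at least $R^{1/3}$. For
$R>A^6$ this outweighs the constants in \eqref{eq:schatten}, and it remains to
enlarge $A$.
\end{proof}

Two kernels show the range of \eqref{eq:schatten}.
\begin{itemize}
\item If $\pi_1>\pi_2=\dots=\pi_N$, then $b=\sqrt{N+1}\,b^0$. By scaling,
$\Q[H]/\Q[T]=(N+1)^{q/2}$ exactly. This agrees with \eqref{eq:schatten}, since here
$\tr|\Delta|^p$ has order $N^{p/2}$.
\item For the equally spaced spectrum $\pi_i=\bigl(1+\sqrt3\,(N+1-2i)\bigr)/N$, all
the traces have order $N$. In bounded codimension the ratio $\Q[H]/\Q[T]$ then has
order $N^\ell$, whatever the multiplicities are. So the power of $N$ in the bound
$(cN)^\ell$ of Corollary \ref{c:principal} is optimal.
\end{itemize}

\subsection{Strata of large codimension}

\begin{proof}[Proof of Corollary \ref{c:deep}]
If the constant in the hypothesis is large, the hypothesis forces $N$ to be large.
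Put $G(j)=j\alpha(j)$. By \eqref{eq:Lambda},
\[
G(J_i)^{q_i}\le\Lambda_i\le\frac N{J_i}\,G(J_i)^{q_i},\qquad
\prod_i\frac N{J_i}\le\frac{N^\ell}{\ell!}\le e^N\le e^{q'} .
\]
List the multiplicities of all $N$ eigenvalues, with repetition, in decreasing order
as $\kappa(1),\dots,\kappa(N)$. Put $\chi=\kappa-1/\kappa$, so that $\sum_j\chi(j)=q$.
For $j=J_{i-1}+r$ with $1\le r\le k_i$ we have $1\le G(J_i)/G(j)\le k_i/r$. Hence
$\sum_iq_i\log G(J_i)$ differs from $\sum_j\chi(j)\log G(j)$ by at most $q$. Define
$\chi'$ from $H'$ in the same way. The Theorem gives
\[
\log\frac{\Q[H']}{\Q[H]}\ge\sum_j\bigl(\chi'(j)-\chi(j)\bigr)\log G(j)-Cq'\log\log N .
\]
Merging levels lowers the multiplicity of no eigenvalue, so
$0\le\chi'-\chi\le2\sqrt{q'}$. The indices $j\le j_0=(q'-q)/(4\sqrt{q'})$ therefore
carry at most half of the total mass $q'-q$ of $\chi'-\chi$. By hypothesis
$j_0\ge N^{1/3}$, and $G(j)\ge\sqrt j$ by \eqref{eq:alpha}. So the sum is at least
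$\frac1{12}(q'-q)\log N$, which exceeds the error term.
\end{proof}

\section{Summary}

We have estimated the ratios $\Q[H]/\Q[T]$ from both sides for all dimensions, strata
and kernels. In bounded codimension the estimate is exact up to a constant factor,
and in general up to a factor $(3\log N)^{Cq}$.

In high dimension, two parts of the hierarchy of \cite{KT} hold for every Wigner
function. The principal stratum is the least classical, and a relative increase
$C\log\log N/\log N$ of a large codimension increases classicality. Among strata of
bounded codimension the order depends on the kernel. It follows the symmetry when
$\tr|\Delta|^{15}$ is much larger than $(\tr|\Delta|^3)^2$, and violates it when
$\tr|\Delta|^{15}$ is much smaller.

We have not evaluated the constants, so the results do not settle any particular
small $N$. They also leave undecided the pairs of strata whose predicted difference
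lies within the error of \eqref{eq:main}. Whether $\Q[T]<\Q[H]$ holds in every
dimension remains open.

\end{document}
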